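\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\CHn}{\CC H^n}
\newcommand{\ee}{\mathbf e}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Canonical singularities of ball quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Behrens' theorem that the toroidal compactification
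of a ball quotient $\Gamma\backslash\CHn$ has canonical singularities if
$n\geq13$ and the underlying imaginary quadratic field does not have
discriminant $-3$, $-4$ or $-8$. Two elementary inequalities for roots of
unity take the place of the tables and computer calculations used so far.
\end{abstract}

\maketitle

\section{Introduction}

To find the Kodaira dimension of a modular variety by means of modular forms,
one has to know that pluricanonical forms extend over its singularities.
Y.-S.~Tai \cite{Tai} settled this for the moduli space of principally polarised
abelian varieties of dimension at least $5$, and V.A.~Gritsenko, K.~Hulek and
G.K.~Sankaran \cite{GHS} did so for orthogonal modular varieties of dimension
at least $9$. N.~Behrens \cite{Beh} carried their method over to the ball
quotients $\Gamma\backslash\CHn$ attached to hermitian lattices over an
imaginary quadratic field $K$.

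Behrens splits an element of finite order into irreducible representations
over $K$ and estimates the Reid--Tai sum of each piece. A first estimate leaves
lists of orders, going up to $90$, which are treated by computer and then by a
case distinction on the order and the field. Elements having a power that is a
quasi-reflection are analysed separately, in the interior and again at the
boundary. S.~Horinaga and Y.~Maeda \cite{HM} have recently treated signature
$(p,q)$ and refined the results of \cite{GHS} and \cite{Beh}. Their cyclotomic
estimates also end in lists of exceptional orders, which are settled by
algorithmic enumeration. For $K=\QQ(\sqrt{-3})$ the non-canonical cyclic
quotient types were classified by M.P.~Watson \cite{Wat}.

In this paper we prove Behrens' theorem by hand. We do not aim at the finer
results of \cite{HM,Wat}. The idea is that, for the minimal polynomial $P$ over
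$K$ of a root of unity other than $\pm1$, both the discriminant of $P$ and the
value $P(1)$ are non-zero integers of $K$, and so have absolute value at
least~$1$. Hence the roots of $P$ can crowd neither around each other nor
around~$1$. This use of the discriminant is borrowed from the work of I.~Schur
\cite{Sch} and C.L.~Siegel \cite{Sie} on traces of totally positive algebraic
integers. Reid--Tai sums were compared with euclidean distances by J.~Koll\'ar
and M.~Larsen \cite{KL}.

The paper is arranged as follows.

In section \ref{SectionDef} we fix the notation and prove the two inequalities.
They combine into a single statement on matrices of finite order over $K$,
Proposition \ref{PropKey}, which holds all the arithmetic of the proof.

In section \ref{SectionInterior} we note that involutions may be ignored in the
Reid--Tai criterion, so that no classification of quasi-reflections is needed.
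The result for $\Gamma\backslash\CHn$ is then immediate.

In section \ref{SectionBoundary} we apply the same proposition at the boundary
of the toroidal compactification $(\Gamma\backslash\CHn)^*$ and obtain:

\begin{main}[Behrens]
Let $n\geq13$ and suppose that the discriminant of $K$ is none of $-3$, $-4$,
$-8$. Then the projective variety $(\Gamma\backslash\CHn)^*$ has canonical
singularities.
\end{main}

Apart from textbook facts we quote only the classical Reid--Tai criterion,
Cartan's linearisation lemma and the construction of the compactification.

\section{Definitions and first estimates}\label{SectionDef}

Throughout, $K\subset\CC$ is an imaginary quadratic field whose discriminant is
not $-3$, $-4$ or $-8$. In other words $K=\QQ(\sqrt D)$ with $D<-3$ squarefree.
Its ring of integers $\sO$ has the units $\pm1$ only, and $|a|\geq1$ for all
non-zero $a\in\sO$, because $|a|^2$ is a positive integer.

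Let $\Lambda$ be an $\sO$-lattice with a $K$-valued hermitian form $h$ of
signature $(n,1)$, where $n\geq2$. Write $\Lambda_K$ and $\Lambda_\CC$ for its
extensions of scalars, and put
\[
\CHn:=\{[\omega]\in\PP(\Lambda_\CC);\ h(\omega,\omega)<0\}.
\]
Let $\Gamma$ be a subgroup of finite index in the unitary group $U(\Lambda)$.
The quotient $\Gamma\backslash\CHn$ has a unique toroidal compactification
$(\Gamma\backslash\CHn)^*$, a normal projective variety \cite{AMRT}. Both
varieties depend only on the action of $\Gamma$ on $\CHn$, so we assume that
$-I\in\Gamma$.

Put $\ee(x):=\exp(2\pi ix)$. A chord is not longer than its arc, so
$|\ee(x)-1|\leq2\pi|x|$ for $x\in\RR$. If a matrix $A$ of finite order has the
eigenvalues $\ee(x_1),\dots,\ee(x_r)$ with $0\leq x_j<1$, its
\emph{Reid--Tai sum} is
\[
\Sigma(A):=x_1+\dots+x_r.
\]

\subsection{Roots of unity over quadratic number fields}

In the next two lemmas $P\in\sO[t]$ is the minimal polynomial over $K$ of a
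root of unity $\zeta$ of order $d\geq3$. Its degree $m$ is at least $2$, and
its roots $\lambda_1,\dots,\lambda_m$ are distinct primitive $d$th roots of
unity.

\begin{lemma}\label{LemmaDisc}
If $\lambda_j=\alpha\,\ee(x_j)$ with $|\alpha|=1$ and all $x_j\geq0$, then
$\sum_j x_j\geq\frac{m}{4\pi}>\frac m{14}$.
\end{lemma}

\begin{proof}
The discriminant $\prod_{j<k}(\lambda_j-\lambda_k)^2$ is a non-zero element of
$\sO$. So the geometric mean of the distances $|\lambda_j-\lambda_k|$ is at
least $1$, and hence so is their arithmetic mean. This gives
\[
\frac{m(m-1)}2\leq\sum_{j<k}|\lambda_j-\lambda_k|
\leq(m-1)\sum_j|\lambda_j-\alpha|\leq2\pi(m-1)\sum_jx_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemmaNorm}
If $\lambda_j=\ee(y_j)$ with all $y_j>-\frac1{14}$, then $\sum_j y_j\geq1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{EqExp}
2\pi|y|<\exp\left(4y-\tfrac12\right)\qquad\text{for all } y>-\tfrac1{14}.
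\end{equation}
For $y>0$ this follows from $\exp(4y-1)\geq4y$ and $4\sqrt e>2\pi$. For
$y\leq0$ it follows from $\pi/7<0.45<\exp(-11/14)$.

Put $s:=\sum_j y_j$. Since $P(1)$ is a non-zero element of $\sO$,
\[
1\leq|P(1)|=\prod_j|1-\ee(y_j)|\leq\prod_j2\pi|y_j|
<\exp\left(4s-\tfrac m2\right),
\]
that is, $s>m/8$. Moreover $\ee(s)=\lambda_1\cdots\lambda_m$ is a unit of
$\sO$, so $s\in\frac12\ZZ$. Hence $s\geq1$ unless $s=\frac12$ and $m\leq3$.

Suppose that this happens. Then $\lambda_1\cdots\lambda_m=-1$, whereas the
product of all primitive $d$th roots of unity is $1$. So $P$ is a proper factor
of the $d$th cyclotomic polynomial. This means that $K\subset\QQ(\zeta)$, so
the discriminant of $K$ divides $d$ and $\varphi(d)=2m\leq6$. The last
inequality gives $d\leq18$ and $d\neq11,15$. The permitted discriminants are
$-7,-11,-15,-19,\dots$, which leaves $d\in\{7,14\}$ and $m=3$. The $y_j$ are
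now three distinct fractions $a/d$ with $a$ prime to $d$, and they are positive
because $y_j>-\frac1{14}$. Thus $s\geq\frac{1+2+3}7$ or
$s\geq\frac{1+3+5}{14}$, which contradicts $s=\frac12$.
\end{proof}

\begin{proposition}\label{PropKey}
Let $g\in\GL(r,K)$ have finite order, with $g^2\neq I$. Then
\begin{itemize}
\item[(i)] $\Sigma(g)\geq1$;
\item[(ii)] if $r\geq14$, then $\Sigma(\alpha\inv g)\geq1$ for every root of
unity $\alpha\in\CC$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i) put $\alpha=1$. Write the eigenvalues of $g$ as $\alpha\,\ee(x_j)$ with
$0\leq x_j<1$, so that $\Sigma(\alpha\inv g)=\sum_j x_j$. Split the
characteristic polynomial of $g$ into monic irreducible factors over $K$. The
linear factors are $t\pm1$, and the two lemmas apply to all the others. As $g$
is diagonalisable over $\CC$ and $g^2\neq I$, there is a non-linear factor $P$.

First let $\alpha=\pm\ee(-\theta)$ for some $0\leq\theta<\frac1{14}$. This case
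includes (i). Replacing $(g,\alpha)$ by $(-g,-\alpha)$ if necessary, we may
take the sign to be $+$. The roots of $P$ then have the form $\ee(x_j-\theta)$
with $x_j-\theta>-\frac1{14}$. By Lemma \ref{LemmaNorm} these $x_j$ alone add
up to at least $1$.

For any other $\alpha$, each eigenvalue $\pm1$ of $g$ has $x_j\geq\frac1{14}$.
Together with Lemma \ref{LemmaDisc} this shows that every factor of degree
$m\geq1$ contributes at least $\frac m{14}$. Hence
$\Sigma(\alpha\inv g)\geq\frac r{14}\geq1$.
\end{proof}

\section{The interior}\label{SectionInterior}

Let a group act properly discontinuously on a complex manifold. By Cartan's
lemma \cite{Car}, the quotient is analytically isomorphic near the image of a
point $p$ to a neighbourhood of the origin in $V/H$. Here $V$ is the tangent
space at $p$ and $H\subset\GL(V)$ is the image of the stabiliser of $p$. Being
canonical is a local analytic property, so we only have to study such linear
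quotients.

\subsection{The Reid--Tai criterion}

Let $V=\CC^n$ and let $H\subset\GL(V)$ be a finite group.

\begin{theorem}[{\cite[(4.11)]{Reid}, \cite[Theorem 3.3]{Tai}}]\label{TheoremRT}
If $\Sigma(A)\geq1$ for all $A\in H$ with $A\neq I$, then $V/H$ has canonical
singularities.
\end{theorem}

The usual requirement that $H$ contain no quasi-reflections is implied by this
hypothesis. We need a variant that admits reflections. The two steps of its
proof, passing to cyclic subgroups and dividing by the reflection, are taken
from \cite[\S3]{Tai} and \cite[Lemma 2.14]{GHS}.

\begin{lemma}\label{LemmaRT}
If $\Sigma(A)\geq1$ for all $A\in H$ with $A^2\neq I$, then $V/H$ has canonical
singularities.
\end{lemma}

\begin{proof}
First let $H$ be cyclic, and diagonalise it. By Theorem \ref{TheoremRT} we may
assume that $\Sigma(R)<1$ for some $R\neq I$ in $H$. Then $R$ is the unique
involution of $H$, and $R=\diag(1,\dots,1,-1)$ after renumbering. The group
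$H/\langle R\rangle$ acts diagonally on $V/\langle R\rangle\cong\CC^n$, with
coordinates $z_1,\dots,z_{n-1},z_n^2$. A non-trivial coset has a representative
$A=\diag(\ee(x_1),\dots,\ee(x_n))$ with $0\leq x_j<1$ and $x_n<\frac12$. As
$A\neq I,R$, we have $A^2\neq I$. So the Reid--Tai sum of the coset is
\[
x_1+\dots+x_{n-1}+2x_n\geq\Sigma(A)\geq1,
\]
and Theorem \ref{TheoremRT} applies to $H/\langle R\rangle$.

Now let $H$ be arbitrary. The variety $V/H$ is affine, normal and
$\QQ$-factorial. So we must show that $\ord_\nu\eta\geq0$ for every
pluricanonical form $\eta$ regular on its smooth locus and every divisorial
valuation $\nu$ with centre on $V/H$. Extend $\nu$ to $\CC(V)$. The inertia
group $C\subset H$ of the extension is cyclic, and the restriction $\nu'$ of
the extension to $\CC(V)^C$ is unramified over $\nu$. Hence
$\ord_\nu\eta=\ord_{\nu'}f^*\eta$, where $f\colon V/C\to V/H$ is the natural
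map. As $f$ is finite, $f^*\eta$ is regular in codimension one and $\nu'$ has a
centre on $V/C$. By the first part $V/C$ is canonical, so
$\ord_{\nu'}f^*\eta\geq0$.
\end{proof}

\subsection{Interior points}

\begin{theorem}\label{TheoremInterior}
For $n\geq13$ the singularities of $\Gamma\backslash\CHn$ are canonical.
\end{theorem}

\begin{proof}
The stabiliser in $\Gamma$ of a point $[\omega]\in\CHn$ is finite, being
discrete in a compact group $U(n)\times U(1)$. Let $g$ belong to it, with
$g\omega=\alpha\omega$, and let $A$ be the map induced by $g$ on the tangent
space $\Hom(\CC\omega,\Lambda_\CC/\CC\omega)$. The eigenvalues of $A$ are those
of $\alpha\inv g$ with one eigenvalue $1$ left out, so
$\Sigma(A)=\Sigma(\alpha\inv g)$. If $A^2\neq I$, then $g^2\neq I$, and
Proposition \ref{PropKey}(ii) with $r=n+1$ gives $\Sigma(A)\geq1$. Now apply
Lemma \ref{LemmaRT}.
\end{proof}

\section{The boundary}\label{SectionBoundary}

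We begin by recalling the standard chart at a cusp $F$, that is, at an
isotropic line $Kb_0\subset\Lambda_K$. Choose an isotropic vector
$b_n\in\Lambda_K$ with $h(b_0,b_n)=1$, and a $K$-basis $b_1,\dots,b_{n-1}$ of
the positive definite space $\langle b_0,b_n\rangle^\perp$. We use this basis
to identify the complexification of that space with $\CC^{n-1}$. The points of
$\CHn$ are uniquely of the form
\[
[\tau b_0+w+b_n],\qquad \tau\in\CC,\quad w\in\CC^{n-1},\quad
2\operatorname{Re}\tau+h(w,w)<0.
\]

An element of $\Gamma$ that preserves $Kb_0$ multiplies $b_0$ by a unit of
$\sO$. So the stabiliser of $F$ is $\{\pm I\}\times N$, where
$N:=\{g\in\Gamma;\ gb_0=b_0\}$. Each $g\in N$ preserves the linear form
$h(\cdot,b_0)$, and therefore has a matrix
\[
g=\begin{pmatrix}1&v&c\\0&X&y\\0&0&1\end{pmatrix},\qquad X\in\GL(n-1,K).
\]
It acts by $(\tau,w)\mapsto(\tau+vw+c,\ Xw+y)$.

Let $U\subset N$ be the normal subgroup given by $X=I$ and $y=0$. For $g\in U$
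the equations $h(gb_j,gb_n)=0$, $1\leq j\leq n$, give $v=0$ and $c\in i\RR$.
Thus $U$ is the intersection of $\Gamma$ with the centre of the unipotent
radical at $F$. It is discrete, and it is non-trivial since all sufficiently
divisible $c\in\ZZ\sqrt D$ occur. So it is generated by a translation
$\tau\mapsto\tau+i\ell$ with $\ell>0$. The coordinate $q:=\exp(2\pi\tau/\ell)$
identifies $U\backslash\CHn$ with the complement of the divisor
$\Delta:=\{q=0\}$ in the manifold
\[
Y:=\{(q,w)\in\CC\times\CC^{n-1};\ |q|<\exp(-\pi h(w,w)/\ell)\}.
\]
The group $G(F):=N/U$ acts on $Y$ by
\begin{equation}\label{EqAction}
(q,w)\longmapsto\bigl(q\exp(2\pi(vw+c)/\ell),\ Xw+y\bigr).
\end{equation}
By the construction in \cite[Chapter III, \S\S5--6]{AMRT} this action is
properly discontinuous, and near the boundary divisor over $F$ the variety
$(\Gamma\backslash\CHn)^*$ is isomorphic to $G(F)\backslash Y$ near the image
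of $\Delta$.

The observation that opens the next proof is also used in
\cite[section 4]{Beh}.

\begin{proposition}\label{PropBoundary}
For every $n\geq2$ the variety $(\Gamma\backslash\CHn)^*$ has canonical
singularities at all points over $F$. No non-trivial element of $G(F)$ fixes
$\Delta$ pointwise.
\end{proposition}

\begin{proof}
Let $G\subset G(F)$ be the finite stabiliser of a point $(0,w_0)$. If an
element of $G$ has $X=I$, then $w_0=w_0+y$, so $y=0$ and the element is
trivial. Hence $g\mapsto X$ is an injective homomorphism $G\to\GL(n-1,K)$. This
proves the second claim, since an element fixing $\Delta$ pointwise has $X=I$.

Let $A$ be the differential of $g\in G$ at $(0,w_0)$. By \eqref{EqAction} it
preserves the tangent space of $\Delta$ and acts there as $X$, so
$\Sigma(A)\geq\Sigma(X)$. If $A^2\neq I$, then $X^2\neq I$ by injectivity, and
Proposition \ref{PropKey}(i) gives $\Sigma(X)\geq1$. The first claim now
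follows from Lemma \ref{LemmaRT}.
\end{proof}

\begin{remark}
The second claim is what is meant by the absence of fixed divisors in the
boundary. As in \cite{Beh}, it refers to the chart formed with $-I\in\Gamma$.
For a group without $-I$ the subgroup $U$ may be smaller by index $2$. This
changes the chart but not the variety; see \cite{Mae}.
\end{remark}

\begin{theorem}
For $n\geq13$ and $D<-3$ all singularities of $(\Gamma\backslash\CHn)^*$ are
canonical, and its boundary contains no fixed divisor.
\end{theorem}

\begin{proof}
Combine Theorem \ref{TheoremInterior} with Proposition \ref{PropBoundary},
applied at each cusp.
\end{proof}

\end{document}
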